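\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{a4wide,amssymb,mathtools}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defin}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rema}[thm]{Remark}
\newenvironment{rem}{\begin{rema}}{\hfill$\triangle$\end{rema}}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Bun}{\operatorname{Bun}}
\newcommand{\Quot}{\operatorname{Quot}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\lEnd}{\operatorname{\mathcal{E}\mathit{nd}}}
\newcommand{\lExt}{\operatorname{\mathcal{E}\mathit{xt}}}
\newcommand{\Ol}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
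\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Com}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pu}{\mathbb{P}^1}
\newcommand{\Pd}{\mathbb{P}^2}

\begin{document}
\title[Framed sheaves on rational and ruled surfaces]{\large FRAMED SHEAVES\\[10pt] ON RATIONAL AND RULED SURFACES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study torsion-free sheaves on a smooth projective surface $X$ that are framed to an arbitrary vector bundle along a smooth curve $D$ with $D^2>0$. We classify the triples (surface, curve, framing bundle) whose moduli spaces are all smooth of dimension $2rc_2-(r-1)c_1^2$, as happens for trivial framings on Hirzebruch surfaces. For these triples the system $|K_X+D|$ is empty. Under that assumption alone we find, for every framing bundle, exactly which Chern classes occur. For trivial framings, the moduli spaces are all smooth, or all irreducible, precisely when $D$ is rational, and then they are rational varieties.
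\end{abstract}

\maketitle

{\footnotesize
\setcounter{tocdepth}{1}
\tableofcontents
}

\section{Introduction}

Framed sheaves entered algebraic geometry through Donaldson's description of instantons as bundles on the projective plane that are trivialized along a line \cite{Do}. Torsion-free sheaves with such a trivialization have been studied on the plane \cite{Na}, on its blowups \cite{NY,He} and on toric surfaces \cite{GL,BPT}. On a general surface the moduli spaces were constructed by Huybrechts and Lehn \cite{HL1}, Nevins \cite{Ne1}, and Bruzzo and Markushevich \cite{BM}. For a trivial framing along a smooth rational curve of positive self-intersection they are known to be smooth \cite{GL,BM}. These general results do not say when the spaces are nonempty or irreducible.

For the Hirzebruch surface $\Sigma_n$, with the trivial framing along a section of self-intersection $n>0$, a complete answer is given by the Main Theorem of Bartocci, Bruzzo and Rava \cite{BBR} (see also \cite{BPT}). Let $E$ be the negative section and $0\le a<r$. The moduli space of framed sheaves of rank $r$ with $c_1=aE$ and $c_2=c$ is nonempty if and only if
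\begin{equation}\label{eqBBR}
c+\tfrac12na(a-1)\ge0\,,
\end{equation}
and it is then fine, irreducible and smooth of dimension $2rc+(r-1)na^2$. The spaces of rank one, and those for which \eqref{eqBBR} is an equality, were later described in detail in \cite{BBLR,BLR}.

In this paper we determine how far that theorem extends when the surface $X$, the smooth curve $D$ and the framing bundle $\F$ are all allowed to vary, subject only to $D^2>0$. The dimension formula forces $|K_X+D|=\emptyset$. This condition holds for every rational curve and for every section of a ruled surface of any genus. It therefore covers many pairs that are not toric, such as the plane with a conic, or a Hirzebruch surface with an ample section. For all pairs with $|K_X+D|=\emptyset$, Theorem \ref{main} gives:
\begin{itemize}
\item a necessary and sufficient condition for nonemptiness, for every bundle $\F$;
\item the list of the bundles $\F$ for which all the moduli spaces are fine, and the list of those for which they are all smooth. Apart from one sporadic family on the conic, smoothness amounts to a form of very stability in the sense of \cite{La};
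\item for these very stable framings, a description of the irreducible components and of their birational type in terms of a Quot scheme on $D$.
\end{itemize}
For trivial framings we deduce in Corollary \ref{trivial} that smoothness and irreducibility each characterize rational curves.

The proofs use neither monads nor torus actions, and several of their ingredients come from earlier work. On ruled surfaces we use canonical extensions as in Brosius \cite{Br}; Nevins \cite{Ne2} applied them to framed sheaves of rank two, relating torus-fixed points to subbundles of $\F$. We restrict to fibres and to exceptional curves as Walter does for unframed sheaves \cite{Wa}, and we remove obstructions by modifying a sheaf at points, following Artamkin \cite{Ar}. For a line in the plane our bound is the known inequality of \cite{EF,BR}. For a conic, a splitting criterion in rank two appears in \cite[Theorem D]{MV}. We obtain the sharp bound in all ranks by combining a count of sections in the manner of Yoshinaga \cite{Yo} with the matrix factorization \cite{Ei} of the conic.

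Two questions are not settled here. We do not describe the irreducible components for framings other than the very stable ones. Nor do we find the least second Chern class when $|K_X+D|\ne\emptyset$; Remark \ref{counter} shows that the natural extension of \eqref{eqBBR} to that range is false.

We work over $\Com$. Throughout, $X$ is a smooth connected projective surface with canonical divisor $K$, and $D\subset X$ is a smooth connected curve of genus $g$. We put $N=\Ol_X(D)|_D$ and assume $n=D^2>0$. We fix a vector bundle $\F$ on $D$ of degree $d$ and rank $r\ge2$; in rank one the moduli spaces reduce to Hilbert schemes of points of $X\setminus D$. A bundle on $\Pu$ is \emph{balanced} if the degrees of its line bundle summands differ by at most one.

\medskip
\section{Framed sheaves}

\begin{defin}
A \emph{framed sheaf} is a torsion-free sheaf $\E$ on $X$ together with an isomorphism $\E|_D\to\F$. It is a \emph{framed bundle} if $\E$ is locally free. Isomorphisms of framed sheaves are required to induce the identity of $\F$.
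\end{defin}

A framed sheaf has rank $r$ and is locally free along $D$. Its discriminant
\[
\Delta(\E)=2rc_2(\E)-(r-1)c_1(\E)^2=c_1(\E)^2-2r\ch_2(\E)
\]
is unchanged by twisting with a line bundle. The double dual $\E^{**}$ is a framed bundle, and $\Delta(\E)=\Delta(\E^{**})+2rl$, where $l$ is the length of $\E^{**}/\E$.

For $\xi\in\NS(X)$ and $c\in\Z$, let $\M(\xi,c)$ be the stack of flat families of framed sheaves with $c_1=\xi$ and $c_2=c$, and write $\Delta=2rc-(r-1)\xi^2$. It is the fibre over $\F$ of the restriction morphism from the stack of torsion-free sheaves with these Chern classes that are locally free along $D$ to the stack $\Bun(D)$ of bundles on $D$. Hence it is algebraic, and it is of finite type by \cite[Theorem 2.5]{BM}. We call it \emph{fine} if it is an algebraic space, that is, if its objects have no nontrivial automorphisms. The automorphisms of $\E$ are the invertible elements of $1+\Hom(\E,\E(-D))$, so fineness means that $\Hom(\E,\E(-D))=0$ for all $\E$.

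The tangent space at $\E$ is $\Ext^1(\E,\E(-D))$, and $\M(\xi,c)$ is smooth at $\E$ if
\[
\Ext^2(\E,\E(-D))=\Hom(\E,\E(K+D))^*
\]
vanishes; see \cite{HL1} and \cite[Section 4]{BM}. No stability is needed for this. Indeed, the vanishing implies that $\Ext^2(\E,\E)=0$ and that $\Ext^1(\E,\E)\to\Ext^1_D(\F,\F)$ is onto, so that the restriction morphism is smooth at $\E$.

We set
\[
p=h^0(\Ol_X(K+D))=\chi(\Ol_X(-D))=\chi(\Ol_X)+g-1\,,
\]
where we have used Ramanujam's vanishing theorem for the nef and big curve $D$. Let $\tau(\E)=\dim\Ext^1(\E,\E(-D))-\dim\Hom(\E,\E(-D))$. At a smooth point this is the dimension of $\M(\xi,c)$. By Riemann--Roch,
\begin{equation}\label{eqtau}
\tau(\E)=\Delta(\E)-r^2p+\dim\Hom(\E,\E(K+D))\,.
\end{equation}

We shall use three ways of producing framed sheaves. For the first, let $\E$ be a framed bundle. Given distinct points $x_1,\dots,x_l\in X\setminus D$ and hyperplanes $W_i$ in the fibres $\E_{x_i}$, put $\E_W=\ker(\E\to\bigoplus_i\E_{x_i}/W_i)$. This is a framed sheaf with $c_2(\E_W)=c_2(\E)+l$.

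\begin{lemma}\label{points}
Let $H$ be the space of traceless morphisms $\E\to\E(K+D)$.
\begin{enumerate}
\item[(a)] For every $l$, the points and hyperplanes can be chosen so that
\[
\tau(\E_W)\le\Delta(\E_W)-(r^2-1)p+\max(\dim H-l,0)\,.
\]
\item[(b)] If $H\ne0$ and $l\ge\dim H$, then $\M(c_1(\E),c_2(\E)+l)$ is not smooth.
\end{enumerate}
\end{lemma}
\begin{proof}
The morphisms $\E_W\to\E_W(K+D)$ are the morphisms $\E\to\E(K+D)$ that preserve every $W_i$. If $H_W\subset H$ is the space of the traceless ones, \eqref{eqtau} becomes
\[
\tau(\E_W)=\Delta(\E_W)-(r^2-1)p+\dim H_W\,.
\]
A nonzero element of $H$ is not scalar at a general point, so it fails to preserve some hyperplane there. Choosing the pairs $(x_i,W_i)$ one at a time, we can therefore lower $\dim H_W$ at each step until it is zero. This proves (a).

In (b), start from a choice with $H_W=0$, keep the points and let the hyperplanes vary. This gives a flat family over a product of projective spaces. Every endomorphism of $\E_{x_i}$ preserves some hyperplane, so the family also has a member with $H_W\ne0$. On a smooth stack $\tau$ would be locally constant.
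\end{proof}

The second is Serre's construction.

\begin{lemma}\label{serre}
Let $\G\ne0$ be a vector bundle on $X$, $\B$ a line bundle and $Z$ a finite set of reduced points. If $H^2(\G\otimes\B^{-1})=0$, there is an extension
\[
0\to\G\to\E\to\B\otimes\I_Z\to0
\]
with $\E$ locally free. If $Z\cap D=\emptyset$ and $H^2(\G\otimes\B^{-1}(-D))=0$, there is one whose restriction to $D$ is any prescribed extension of $\B|_D$ by $\G|_D$.
\end{lemma}
\begin{proof}
When $H^2(\G\otimes\B^{-1})=0$ there is an exact sequence
\[
0\to H^1(\G\otimes\B^{-1})\to\Ext^1(\B\otimes\I_Z,\G)\to H^0(\lExt^1(\B\otimes\I_Z,\G))\to0\,.
\]
An extension is locally free exactly when its image in the last term is nonzero at each point of $Z$. The second vanishing hypothesis implies the first, and makes the restriction $H^1(\G\otimes\B^{-1})\to H^1(\G\otimes\B^{-1}|_D)$ surjective. So we can adjust the class on $D$ without changing it near $Z$.
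\end{proof}

The third concerns the blowup $\sigma\colon X'\to X$ at a point $x\notin D$, with exceptional curve $e$. For $b\in\Z$ we write
\[
\langle b\rangle=\bar b\,(r-\bar b)\,,\qquad\text{where}\quad\bar b\equiv b\bmod r\,,\quad0\le\bar b<r\,.
\]

\begin{lemma}\label{blowup}
Consider framed sheaves $\E'$ on $X'$ with $c_1(\E')=\sigma^*\xi+be$.
\begin{enumerate}
\item[(a)] The framed bundle $\E=(\sigma_*\E')^{**}$ has $c_1(\E)=\xi$, and $\Delta(\E')\ge\Delta(\E)+\langle b\rangle$.
\item[(b)] The open substack of framed bundles $\E'$ with $\E'|_e$ balanced is isomorphic to the Grassmann bundle of pairs $(\E,W)$, where $\E$ is a framed bundle on $X$ with $c_1(\E)=\xi$ and $W\subset\E_x$ has dimension $\bar b$. On it $\Delta(\E')=\Delta(\E)+\langle b\rangle$.
\end{enumerate}
\end{lemma}
\begin{proof}
After twisting by a multiple of $e$ we may assume $b=\bar b$. As $R^1\sigma_*\E'$ has finite length, $\chi(\E')\le\chi(\sigma_*\E')\le\chi(\E)$. By Riemann--Roch this reads $\ch_2(\E')+b/2\le\ch_2(\E)$, which is (a).

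Given $(\E,W)$, let $\E'$ be the kernel of $\sigma^*\E(e)\to(\E_x/W)\otimes\Ol_e(e)$. Its restriction to $e$ is an extension of $\Ol_e(-1)^{\oplus b}$ by $\Ol_e^{\oplus(r-b)}$, and so is balanced. From $\E'/\sigma^*\E=W\otimes\Ol_e(e)$ we get $\ch_2(\E')=\ch_2(\E)-b/2$. Conversely, if $\E'|_e$ is balanced, it has a canonical quotient $\Ol_e(-1)^{\oplus b}$. The kernel of the map from $\E'$ to this quotient is trivial on $e$, so it is the pullback of a bundle on $X$. These elementary transformations are inverse to each other. They work in families, since balanced bundles are rigid.
\end{proof}

\medskip
\section{Statement of the main result}

The pairs with $p=0$ are classified by adjunction theory (cf.\ \cite{Fu}). We include the short argument.

\begin{lemma}\label{class}
One has $p=0$ if and only if there is a birational morphism $\sigma\colon X\to X_0$, which is an isomorphism near $D$, such that one of the following holds:
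\begin{enumerate}
\item[(R)] $X_0$ is a $\Pu$-bundle over a curve and $D$ is a section;
\item[(L)] $X_0=\Pd$ and $D$ is a line;
\item[(C)] $X_0=\Pd$ and $D$ is a conic.
\end{enumerate}
This is always the case when $D$ is rational.
\end{lemma}
\begin{proof}
In the three cases $\chi(\Ol_X)=1-g$, so $p=0$. If $D$ is rational, then $p=0$ because $D$ is nef and $(K+D)\cdot D=-2$.

Assume $p=0$. Contracting $(-1)$-curves disjoint from $D$ does not change $p$, so we may suppose that there are none. We have $p_g(X)=0$, and hence $q(X)=g$. Suppose that $K+D$ is nef. Then $g\ge1$, and Noether's formula gives
\[
(K+D)^2=K^2+4g-4-n=6-4g-b_2(X)-n\,.
\]
This is negative for $g\ge2$. It is negative for $g=1$ too, as the Albanese fibration then gives $b_2(X)\ge2$. So $K+D$ is not nef. Since $D$ is nef, the cone theorem provides a $K$-negative extremal ray on which $K+D$ is negative. It is not spanned by a $(-1)$-curve, for that curve would be disjoint from $D$. Thus either $X=\Pd$ and $\deg D\le2$, or $X$ is a $\Pu$-bundle with fibre $f$ and $D\cdot f\le1$. In the latter case $D\cdot f=1$ by the Hodge index theorem.
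\end{proof}

When $p=0$ we fix such a morphism $\sigma$ and use the following notation.
\begin{itemize}
\item We factor $\sigma$ into blowups and denote by $e_1,\dots,e_s$ the total transforms of the exceptional curves. We write $\xi=\sigma^*\xi_0+\sum_jb_je_j$, and call $\xi$ \emph{admissible} if $\xi\cdot D=d$. Admissible classes exist, except in case (C) with $d$ odd.

\item The class of a fibre in case (R), and of a line in the other cases, is denoted by $f$. In case (R) we identify the base of the ruling with $D$, call $\pi\colon X_0\to D$ the projection, and put
\[
\Ll=\Ol_{X_0}(D)\otimes\pi^*N^{-1}\,,\qquad a=\xi_0\cdot f\,.
\]
Thus $\Ll|_D=\Ol_D$, $c_1(\Ll)\cdot f=1$ and $c_1(\Ll)^2=-n$. An admissible class has $\xi_0=ac_1(\Ll)+df$.

\item If $g=0$ we write $\F=\bigoplus_i\Ol_{\Pu}(d_i)$ with $d_1\ge\dots\ge d_r$. In case (C) with $d$ even, $o_1\ge\dots\ge o_{2h}$ are the odd terms of this sequence.

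\item For an admissible class we define
\begin{equation}\label{eqlambda}
\lambda=
\begin{cases}
\displaystyle\max\ \sum_{i=1}^r\Big(k_i\deg(\F_i/\F_{i-1})-\frac n2k_i^2\Big)&\text{in case (R),}\\[12pt]
\displaystyle\frac12\sum_{i=1}^rd_i^2&\text{in case (L),}\\[12pt]
\displaystyle\frac18\sum_{i=1}^rd_i^2-\frac14\sum_{j=1}^h(o_{2j-1}-o_{2j}+3)&\text{in case (C).}
\end{cases}
\end{equation}
The maximum is taken over the integers $k_1\ge\dots\ge k_r$ with sum $a$ and the complete flags of subbundles $0=\F_0\subset\dots\subset\F_r=\F$.

\item For a line bundle $A$ on $D$, we say that $\F$ satisfies \emph{condition} $V(A)$ if there is no nonzero nilpotent morphism $\F\to\F\otimes A\otimes N^{-k}$ for any $k\ge0$.

\item We say that $\F$ is \emph{sporadic of width $w$} if we are in case (C), the integers $d_1$ and $d_r$ are odd, $d_1-d_r=w$, and at least one of $d_1$, $d_r$ occurs only once among the $d_i$.
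\end{itemize}
The maximum in \eqref{eqlambda} exists, because the degrees of the subbundles of $\F$ are bounded above and
\begin{equation}\label{eqabel}
\sum_ik_i\deg(\F_i/\F_{i-1})=k_rd+\sum_{i<r}(k_i-k_{i+1})\deg\F_i\,.
\end{equation}
This formula also shows that, when $\F$ is a direct sum of line bundles, it is enough to consider the flag obtained by listing the summands by decreasing degree.

\begin{thm}[Main Theorem]\label{main}
Assume that $|K+D|=\emptyset$ and, in case \textup{(C)}, that $d$ is even.
\begin{enumerate}
\item[(i)] The stack $\M(\xi,c)$ is nonempty if and only if $\xi$ is admissible and
\[
\Delta\ \ge\ \xi_0^2-2r\lambda+\sum_{j=1}^s\langle b_j\rangle\,.
\]
It then contains a framed bundle.
\item[(ii)] The stacks $\M(\xi,c)$ are all fine if and only if $\F$ satisfies $V(N^{-1})$ or is sporadic of width $4$.
\item[(iii)] They are all smooth if and only if $\F$ satisfies $V(K_D)$ or is sporadic of width $2$. The nonempty ones then have pure dimension $\Delta$.
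\item[(iv)] Let $\F$ satisfy $V(K_D)$ and let $\M(\xi,c)$ be nonempty. In case \textup{(R)}, twist by a power of $\sigma^*\Ll$ so that $0<a\le r$, and define $\delta$ by
\[
\Delta=2(ad-r\delta)+n\langle a\rangle+\textstyle\sum_j\langle b_j\rangle\,.
\]
The irreducible components of $\M(\xi,c)$ are then in bijection with those of the scheme $\Quot(a,\delta)$ of subsheaves of $\F$ of rank $a$ and degree $\delta$. If $V(N^{-1})$ holds too, each of them is birational to the product of the corresponding component of $\Quot(a,\delta)$ with an affine space.

In all three cases, if $D$ is rational then $\M(\xi,c)$ is irreducible, and it is rational if $V(N^{-1})$ holds.
\end{enumerate}
If instead $|K+D|\ne\emptyset$ and a framed sheaf exists, then some nonempty $\M(\xi,c)$ fails to be smooth of pure dimension $\Delta$.
\end{thm}

Part (iii) and the last statement together classify the triples $(X,D,\F)$ for which the smoothness and dimension statement of \cite{BBR} holds.

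\begin{rem}
A bundle with no nonzero nilpotent morphism $\F\to\F\otimes K_D$ is called very stable \cite{La}. Condition $V(K_D)$ is equivalent to this whenever $N$ has a nonzero section, for instance if $n\ge g$. For $g=0$ it says that $\F$ is balanced. For $g=1$ it holds for every stable bundle. For $g\ge2$ and $N$ effective it holds for a general bundle \cite{La}.

Any morphism $\F\to\F\otimes N^{-k}$ with $k\ge1$ is nilpotent, so $V(N^{-1})$ says that all these morphisms vanish. Under this hypothesis Nevins \cite{Ne1} proved that the moduli spaces are fine, and are schemes; what is new in (ii) is the converse and the sporadic case. For semistable $\F$ the spaces are quasi-projective \cite[Corollary 3.3]{BM}. If $g\ge1$, multiplication by a holomorphic $1$-form shows that $V(K_D)$ implies $V(N^{-1})$. If $g=0$, then $V(N^{-1})$ means $d_1-d_r<n$. So the extra hypothesis in (iv) fails only when $g=0$, $n=1$ and $d_1=d_r+1$.
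\end{rem}

\begin{cor}\label{trivial}
For the trivial framings $\F=\Ol_D^{\oplus r}$ on an arbitrary pair $(X,D)$, the following are equivalent:
\begin{enumerate}
\item[(a)] $D$ is rational;
\item[(b)] for one, or equivalently every, $r\ge2$ all the spaces $\M(\xi,c)$ are smooth;
\item[(c)] for every $r\ge2$ all the nonempty spaces $\M(\xi,c)$ are irreducible.
\end{enumerate}
If they hold, $\M(\xi,c)$ is nonempty if and only if $\xi\cdot D=0$ and
\begin{equation}\label{eqtriv}
\Delta\ge n\langle a\rangle+\textstyle\sum_j\langle b_j\rangle\,,
\end{equation}
the first term being omitted in cases \textup{(L)} and \textup{(C)}. It is then a smooth rational quasi-projective variety of dimension $\Delta$.
\end{cor}

On $\Sigma_n$ one has $\Ll=\Ol(E)$ and $s=0$, and \eqref{eqtriv} is the inequality \eqref{eqBBR}.

\medskip
\section{Nonemptiness}

In this section we prove part (i). The two propositions below treat the case $X=X_0$, where the inequality to be proved is $\ch_2\le\lambda$.

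\subsection{Sections and lines}

\begin{prop}\label{ruled}
Let $X=X_0$ be of type \textup{(R)} or \textup{(L)}, and let $\xi$ be admissible. Every framed sheaf with $c_1=\xi$ has $\ch_2\le\lambda$. For every integer $l\ge0$ there is a framed bundle with $c_1=\xi$ and $\ch_2=\lambda-l$.
\end{prop}
\begin{proof}
We begin with case (R). Let $\G$ be a torsion-free sheaf whose restriction to a general fibre is $\Ol_f(k)^{\oplus\rho}$. We claim that
\begin{equation}\label{eqpiece}
\ch_2(\G)\le k\,(c_1(\G)\cdot D)-\tfrac n2\rho k^2\,.
\end{equation}
Choose a bundle $G$ on $D$ of rank $\rho$ and degree $c_1(\G)\cdot D$, and put $\G'=\pi^*G\otimes\Ll^k$. Then $\G'$ has the same rank and first Chern class as $\G$, and $\ch_2(\G')$ is the right-hand side of \eqref{eqpiece}. As $\chi(\G'\otimes\Ll^{-k-1})=0$, we get
\[
\ch_2(\G)-\ch_2(\G')=\chi(\G\otimes\Ll^{-k-1})\,.
\]
The sheaf $\G\otimes\Ll^{-k-1}$ has no cohomology on a general fibre. Its direct image is torsion-free, hence zero, and its first direct image has finite length. So its Euler characteristic is at most zero, which proves the claim.

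Now let $\E$ be a framed sheaf. Extend the Harder--Narasimhan filtration of its restriction to the generic fibre to a filtration by saturated subsheaves $\E_j\subset\E$. As $\E/\E_j$ is torsion-free, $\E_j|_D$ is a subsheaf of $\F$, of degree $c_1(\E_j)\cdot D$. Saturate these subsheaves, which does not lower their degrees, and refine the result to a complete flag $\F_\bullet$. Let $k_1\ge\dots\ge k_r$ be the splitting type of $\E$ on a general fibre. Adding the inequalities \eqref{eqpiece} for the sheaves $\E_j/\E_{j-1}$, and summing by parts as in \eqref{eqabel}, we obtain
\[
\ch_2(\E)\le k_rd+\sum_{i<r}(k_i-k_{i+1})\deg\F_i-\frac n2\sum_ik_i^2\le\lambda\,.
\]

For the existence, take $k_\bullet$ and $\F_\bullet$ that realize $\lambda$, and put $\B_i=\pi^*(\F_i/\F_{i-1})\otimes\Ll^{k_i}$. If $j<i$, the line bundle $\B_j\otimes\B_i^{-1}(-D)$ has degree at least $-1$ on the fibres, so its $H^2$ vanishes. Starting from $\G_1=\B_1$, Lemma \ref{serre} therefore gives locally free extensions
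\[
0\to\G_{i-1}\to\G_i\to\B_i\otimes\I_{Z_i}\to0\,,\qquad i=2,\dots,r\,,
\]
with $\G_i|_D\simeq\F_i$. Here we take $Z_i=\emptyset$ for $i<r$, and $Z_r$ consists of $l$ points off $D$. The bundle $\G_r$ has the required invariants.

In case (L) the same construction works with $\B_i=\Ol_{\Pd}(d_i)$. For the inequality we may assume that $\E$ is locally free. We pull it back to the blowup of a point off $D$, which is of type (R) with $n=1$, and use $k_id_i-k_i^2/2\le d_i^2/2$.
\end{proof}

\subsection{The conic}

\begin{prop}\label{conic}
The statements of Proposition \ref{ruled} hold in case \textup{(C)} as well.
\end{prop}
\begin{proof}
To prove the inequality we may again assume that $\E$ is locally free. Choose coordinates so that $D$ has equation $q=y^2-xz$ and is parametrized by $(x,y,z)=(u^2,uv,v^2)$. Put $R=\Com[x,y,z]/(q)$. For $m\in\Z$ let $B^m$ be the graded $R$-module $\bigoplus_tH^0(\Ol_{\Pu}(m+2t))$; for even $m$ these are the shifts of $R$. With $P=\bigoplus_tH^0(\E(t))$, restriction to $D$ gives an exact sequence of graded $R$-modules
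\begin{equation}\label{eqPBT}
0\to P/qP\to\bigoplus_iB^{d_i}\to T\to0\,,
\end{equation}
in which $T$ has finite dimension by Serre's vanishing theorem.

We first compute $\dim T$. For $t\gg0$, the part of $P/qP$ of degree at most $t$ has dimension
\[
\chi(\E(t))+\chi(\E(t-1))=r(t+1)^2+d(t+1)+2\ch_2(\E)\,.
\]
The corresponding part of $B^m$ has dimension $(m/2+t+1)^2$ if $m$ is even, and $(m/2+t+1)^2-1/4$ if $m$ is odd. Hence
\begin{equation}\label{eqdimT}
\dim T=\frac14\sum_id_i^2-\frac h2-2\ch_2(\E)\,.
\end{equation}

Next we bound $\dim T$ from below. The matrix
\[
\phi=\begin{pmatrix}y&-x\\z&-y\end{pmatrix}
\]
satisfies $\phi^2=q\cdot\mathrm{id}$. It therefore attaches to each graded $R$-module $Y$ a complex
\[
C(Y):\qquad\cdots\longrightarrow Y_t^{\oplus2}\stackrel{\phi}{\longrightarrow}Y_{t+1}^{\oplus2}\longrightarrow\cdots\,,
\]
and $C$ is an exact functor. On pairs of binary forms, $\phi(\alpha,\beta)=(v\alpha-u\beta)\cdot(u,v)$. The kernel consists of all the multiples of $(u,v)$, and the image of its multiples by forms of positive degree. Thus $H^t(C(B^m))$ has dimension one if $m+2t=1$, and is zero otherwise. In particular, $C$ sends free graded modules to acyclic complexes.

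The module $P$ has a finite graded free resolution over $\Com[x,y,z]$. As $q$ is not a zero divisor on $P$, reducing modulo $q$ gives a finite free resolution of $P/qP$ over $R$. So $C(P/qP)$ is acyclic, and \eqref{eqPBT} shows that
\[
\eta_t:=\dim H^t(C(T))=\#\{j\mid o_j=1-2t\}\,.
\]
Let $\rho_t$ be the rank of $\phi\colon T_t^{\oplus2}\to T_{t+1}^{\oplus2}$. Then $2\dim T_t=\rho_{t-1}+\eta_t+\rho_t$. It follows that $\dim T=h+\sum_t\rho_t$, and that
\[
\rho_t\equiv\sum_{t'\le t}\eta_{t'}=\#\{j\mid o_j\ge1-2t\}\pmod2\,.
\]
Hence $\rho_t$ is odd, and so nonzero, whenever $o_{2j-1}\ge1-2t>o_{2j}$ for some $j$. This gives
\[
\dim T\ge h+\frac12\sum_{j=1}^h(o_{2j-1}-o_{2j})\,.
\]
Together with \eqref{eqdimT}, this is the inequality $\ch_2(\E)\le\lambda$.

For the existence, let $Z_j$ be a set of reduced points, exactly one of which lies on $D$. Lemma \ref{serre} gives a locally free extension
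\begin{equation}\label{eqV}
0\to\Ol_{\Pd}\Big(\frac{o_{2j-1}-1}2\Big)\to\V_j\to\I_{Z_j}\Big(\frac{o_{2j}+1}2\Big)\to0\,.
\end{equation}
On $D$ the first map has exactly one zero, which is simple. So $\V_j|_D$ is an extension of $\Ol_{\Pu}(o_{2j})$ by $\Ol_{\Pu}(o_{2j-1})$, and it splits because $o_{2j-1}\ge o_{2j}$. Moreover,
\[
\ch_2(\V_j)=\tfrac18(o_{2j-1}^2+o_{2j}^2)-\tfrac14(o_{2j-1}-o_{2j}+3)-(\#Z_j-1)\,.
\]
If each $Z_j$ is a single point, the framed bundle
\begin{equation}\label{eqsum}
\bigoplus_{d_i\text{ even}}\Ol_{\Pd}(d_i/2)\ \oplus\ \bigoplus_{j=1}^h\V_j
\end{equation}
has $\ch_2=\lambda$. To lower $\ch_2$ by $l$ when $h>0$, we add $l$ points off $D$ to $Z_1$. When $h=0$, we use Lemma \ref{serre} to replace the first two summands by a locally free extension of $\I_Z(d_2/2)$ by $\Ol_{\Pd}(d_1/2)$, where $Z$ consists of $l$ points off $D$.
\end{proof}

\begin{proof}[Proof of the Main Theorem, part \textup{(i)}]
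The first Chern class of a framed sheaf is admissible. The inequality follows from Propositions \ref{ruled} and \ref{conic} by applying Lemma \ref{blowup}(a) to each blowup. By the same propositions and Lemma \ref{blowup}(b), for each $l\ge0$ there is a framed bundle with $c_1=\xi$ whose discriminant exceeds the bound by $2rl$. These are all the values to be considered, since $\xi$ determines $\Delta$ modulo $2r$.
\end{proof}

\begin{rem}\label{counter}
Let $\F$ be trivial and $p=0$. In case (R), $\lambda$ is attained when the $k_i$ differ by at most one, and then $r\sum k_i^2=a^2+\langle a\rangle$. In the other cases $\xi_0=0$ and $\lambda=0$. So part (i) reduces to \eqref{eqtriv}, in any genus. Equality holds for a direct sum of line bundles trivial on $D$, among which $a$ and each $b_j$ are distributed as evenly as possible.

One might expect such direct sums to minimize $c_2$ on every pair $(X,D)$. This already fails for $p=1$. Let $D\subset\Pu\times\Pu$ be a smooth curve of bidegree $(2,2)$ on which $\Ol(1,-1)$ has order three. The line bundles trivial on $D$ are the powers of $\Ol(3,-3)$, and a sum of two of them with $c_1=(3,-3)$ has $c_2=18k(k-1)\ge0$ for some integer $k$. Now take $\G=\Ol(0,-1)$ and $\B=\Ol(3,-2)$. As $\B|_D\simeq\Ol(0,1)|_D$, the Euler sequence presents $\Ol_D^{\oplus2}$ as an extension of $\B|_D$ by $\G|_D$. Since $H^2(\Ol(-5,-1))=0$, Lemma \ref{serre} lifts it to a framed bundle with $c_1=(3,-3)$ and $c_2=-3$.
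\end{rem}

\medskip
\section{Fineness and smoothness}

Both properties are governed by twisted endomorphisms, and we treat them together. In the next proposition the hypotheses are those of the Main Theorem.

\begin{prop}\label{higgs}
Let $M_0$ be a line bundle on $X_0$ of degree $-m<0$ on $f$. Put $M=\sigma^*M_0\otimes\Ol_X(Y)$, where $Y\ge0$ is a divisor contracted by $\sigma$, and $A=M|_D$. The following are equivalent:
\begin{enumerate}
\item[(a)] $\Hom(\E,\E\otimes M)=0$ for every framed sheaf $\E$;
\item[(b)] $\F$ satisfies $V(A)$ or is sporadic of width $2m$.
\end{enumerate}
\end{prop}
\begin{proof}
Morphisms extend to double duals, so it is enough to consider framed bundles.

\emph{From \textup{(b)} to \textup{(a)}.} Let $\varphi\colon\E\to\E\otimes M$ be nonzero. The positive powers of $M$ have no nonzero sections, because $\sigma^*f$ is nef. Thus the coefficients of the characteristic polynomial of $\varphi$ vanish, and $\varphi$ is nilpotent. If it vanishes to order exactly $k$ along $D$, it induces a nonzero nilpotent morphism $\F\to\F\otimes A\otimes N^{-k}$. So $V(A)$ fails.

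Suppose that $\F$ is sporadic of width $2m$. The morphism $\varphi$ induces a nonzero morphism $\E_0\to\E_0(-m)$ on $\Pd$, where $\E_0=(\sigma_*\E)^{**}$. Let $\G$ be its image and $\rho$ the rank of $\G$. Then $\G|_D$ is a quotient of $\F$, while the saturation of $\G(m)$ in $\E_0$ restricts to a subsheaf of $\F$. Hence
\[
\rho d_r\le d_{r-\rho+1}+\dots+d_r\le c_1(\G)\cdot D\le d_1+\dots+d_\rho-2m\rho\le\rho(d_1-2m)\,.
\]
The two ends are equal, so both $d_1$ and $d_r$ occur at least $\rho$ times. Thus $\rho=1$, and $c_1(\G)\cdot D=d_r$ is odd. This is impossible, since $D$ is a conic.

\emph{From \textup{(a)} to \textup{(b)}.} We assume that (b) fails and construct a framed bundle with a nonzero morphism $\E\to\E\otimes M$. Since we can pull back by $\sigma$, we may assume $X=X_0$.

In case (L), we have $d_1-d_r\ge m$ and we take $\E=\bigoplus_i\Ol_{\Pd}(d_i)$.

In case (C), we have $d_1-d_r\ge2m$. The bundle $\E$ of \eqref{eqsum} admits nonzero morphisms $\Ol(\lfloor d_1/2\rfloor)\to\E$ and $\E\to\Ol(\lceil d_r/2\rceil)$. They give a nonzero morphism $\E\to\E(-m)$ provided that $\lfloor d_1/2\rfloor-\lceil d_r/2\rceil\ge m$. This inequality holds unless $d_1$ and $d_r$ are odd and $d_1-d_r=2m$. In that case both occur at least twice, since $\F$ is not sporadic of width $2m$. The bundle $\V_1$ of \eqref{eqV} then restricts to $\Ol_{\Pu}(d_1)^{\oplus2}$. We take $\E=\V_1\oplus\V_1(-m)\oplus\E'$, where $\E'$ extends the remaining summands of $\F$ as in \eqref{eqsum}.

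In case (R), after replacing $M$ by a subsheaf $M(-kD)$, there is a nonzero nilpotent morphism $\psi\colon\F\to\F\otimes A$. Note that $M=\pi^*A\otimes\Ll^{-m}$. The subbundles $\F_i=\ker\psi^i$ satisfy $\psi(\F_i)\subset\F_{i-1}\otimes A$. A Jordan basis at the generic point of $D$ gives a nonempty open set $U\subset D$ and a decomposition $\F|_U=\bigoplus_iG_i$ with
\[
\F_i|_U=G_1\oplus\dots\oplus G_i\,,\qquad\psi(G_i)\subset G_{i-1}\otimes A\,.
\]
On $\pi^{-1}(U)$ put $\E_U=\bigoplus_i\pi^*G_i\otimes\Ll^{-mi}$. Then $\psi$ defines a morphism $\E_U\to\E_U\otimes M$.

Let $U'\subset D$ be a nonempty affine open set containing $D\setminus U$. As $R^1\pi_*\Ll(-D)=0$, over $\pi^{-1}(U')$ there is a section $\zeta$ of $\Ll$ that equals $1$ along $D$. Let $\Gamma$ be its zero divisor, and put
\[
\E_{U'}=\sum_i\pi^*\F_i\otimes\Ol(-mi\Gamma)\ \subset\ \pi^*\F|_{\pi^{-1}(U')}\,.
\]
This sheaf is locally free, because the flag $\F_\bullet$ splits over $U'$. The morphism $\pi^*\psi$ maps it into $\E_{U'}\otimes\pi^*A\otimes\Ol(-m\Gamma)$, which $\zeta$ identifies with $\E_{U'}\otimes M$. Over $U\cap U'$, multiplication by $\zeta^{mi}$ on the $i$-th summand is an isomorphism $\E_U\to\E_{U'}$. It commutes with the two morphisms and is the identity along $D$. Gluing, we obtain a framed bundle $\E$ and a morphism $\E\to\E\otimes M$ that restricts to $\psi$.
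\end{proof}

\begin{proof}[Proof of the Main Theorem, parts \textup{(ii)} and \textup{(iii)} and the last statement]
Part (ii) is Proposition \ref{higgs} for $M=\Ol_X(-D)$; here $A=N^{-1}$, and $m=2$ in case (C).

For (iii) take $M=\Ol_X(K+D)$; here $A=K_D$, and $m=1$ in case (C). If $\F$ satisfies $V(K_D)$ or is sporadic of width $2$, all the obstruction spaces vanish, and the dimension is $\Delta$ by \eqref{eqtau}. Otherwise some framed bundle has a nonzero morphism $\E\to\E(K+D)$. It is traceless because $p=0$, and Lemma \ref{points}(b) gives a stack $\M(\xi,c)$ that is not smooth.

Finally, if $p>0$, apply Lemma \ref{points}(a) to the double dual of a framed sheaf, with $l$ large. It gives a framed sheaf with $\tau<\Delta$, and this cannot lie on a smooth stack of pure dimension $\Delta$.
\end{proof}

\medskip
\section{The birational type}

In this section we prove part (iv) and Corollary \ref{trivial}.

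\subsection{A fibration over the Quot scheme}

For the next two propositions let $X=X_0$ be of type (R), and let $\xi$ be admissible with $0<a\le r$. Denote by $\U\subset\M(\xi,c)$ the open substack of the sheaves $\E$ that are balanced on a general fibre and satisfy $R^1\pi_*(\E\otimes\Ll^{-1})=0$. The number $\delta$ in the Main Theorem is the integer $\ch_2(\E)+na/2$.

\begin{prop}\label{fibration}
For any bundle $\F$ there is a smooth surjective morphism $\U\to\Quot(a,\delta)$ with irreducible fibres. If $\F$ satisfies $V(N^{-1})$, it is a Zariski locally trivial bundle of affine spaces. The sheaves lying over subbundles of $\F$ are locally free.
\end{prop}
\begin{proof}
Let $\E\in\U$. On a general fibre it is $\Ol_f(1)^{\oplus a}\oplus\Ol_f^{\oplus(r-a)}$. So $\Ss=\pi_*(\E\otimes\Ll^{-1})$ is locally free of rank $a$, and the evaluation map $\pi^*\Ss\otimes\Ll\to\E$ is injective. Its cokernel $\C$ satisfies $R\pi_*(\C\otimes\Ll^{-1})=0$. By Beilinson's resolution of the relative diagonal, $\C=\pi^*\Q$ with $\Q=\pi_*\C$. We obtain a canonical sequence
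\begin{equation}\label{eqcan}
0\to\pi^*\Ss\otimes\Ll\to\E\to\pi^*\Q\to0\,.
\end{equation}
It shows that $\ch_2(\E)=\deg\Ss-na/2$, so $\deg\Ss=\delta$. Since $D$ is a section of $\pi$, the restriction of \eqref{eqcan} to $D$ is an exact sequence
\begin{equation}\label{eqquot}
0\to\Ss\to\F\to\Q\to0\,.
\end{equation}
The same construction applies to a family over a scheme $T$. Such a family is flat over $D\times T$, by the fibrewise criterion, so the vanishing of $R^1\pi_*$ implies that $\Ss$ is locally free and commutes with base change. The evaluation map is injective over each point of $T$, so $\C$ and $\Q$ are flat over $T$. This defines the morphism.

Conversely, fix \eqref{eqquot}, and take any extension \eqref{eqcan} together with an isomorphism of its restriction to $D$ with \eqref{eqquot}. The middle term $\E$ has rank $r$, and its fibres along $D$ have dimension $r$, so it is locally free near $D$. Its torsion subsheaf embeds in $\pi^*\Q$. If nonzero, it would be supported on a union of fibres, and these meet $D$. Hence $\E$ is torsion-free. It lies in $\U$, and \eqref{eqcan} is its canonical sequence. It is locally free if $\Q$ is.

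It remains to classify these data over an affine scheme $T\to\Quot(a,\delta)$. The kernel of the restriction of $\pi^*\Ss\otimes\Ll$ to $D$ is $\pi^*(\Ss\otimes N^{-1})$. So the groups
\[
\Ext^i_{X\times T}\big(\pi^*\Q,\pi^*(\Ss\otimes N^{-1})\big)=\Ext^i_{D\times T}(\Q,\Ss\otimes N^{-1})
\]
contain the obstruction to their existence for $i=2$, act simply transitively on their isomorphism classes for $i=1$, and are their automorphism groups for $i=0$. As $D$ is a smooth curve, locally on $\Quot(a,\delta)$ these groups are computed, compatibly with base change, by a complex of vector bundles $V^0\to V^1$. The obstruction therefore vanishes, and $\U$ is locally the quotient stack $[V^1/V^0]$. Under $V(N^{-1})$ we have $\Hom(\Q,\Ss\otimes N^{-1})=0$ at every point. Then $V^0$ is a subbundle of $V^1$, and the quotient is a vector bundle.
\end{proof}

\begin{lemma}\label{locfree}
If $p=0$ and $\F$ satisfies $V(K_D)$, the open substack $\M^\circ\subset\M(\xi,c)$ of framed bundles is dense. Here $X$ need not be equal to $X_0$, nor of type \textup{(R)}.
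\end{lemma}
\begin{proof}
The quotients of length $l$ of a bundle of rank $r$ on $X$ form a scheme of dimension $(r+1)l$ \cite[Theorem 6.A.1]{HL2}. By part (iii), the sheaves with $\E^{**}/\E$ of length $l>0$ form a locus of dimension at most $\Delta-2rl+(r+1)l<\Delta$, whereas $\M(\xi,c)$ has pure dimension $\Delta$.
\end{proof}

\begin{prop}\label{dense}
If $\F$ satisfies $V(K_D)$, then $\U$ is dense in $\M(\xi,c)$.
\end{prop}
\begin{proof}
Let $\E$ be a framed bundle. Put $\A=\lEnd\E$ and $\W_j=R^1\pi_*\A(jD)$. For $j\ge0$ let $\C_j$ be the cokernel of the restriction map $\pi_*(\A\otimes\Ll^j)\to\lEnd\F$. There are exact sequences
\begin{equation}\label{eqW}
0\to\C_j\otimes N^j\to\W_{j-1}\to\W_j\to0\,.
\end{equation}
Locally over $D$, the bundle $\Ll$ has a section that equals $1$ along $D$. Multiplying by its powers we see that every $\C_j$ is a quotient of $\C_0$.

We claim that $H^1(\C_0)=0$. By Serre duality and the trace pairing, an element of $H^1(\C_0)^*$ is a morphism $\psi\colon\F\to\F\otimes K_D$ orthogonal to the image of $\pi_*\A$. Write $f_x=\pi^{-1}(x)$. At a general point $x$, that image is the image of $\End(\E|_{f_x})\to\End(\F_x)$. It consists of all the endomorphisms that preserve the flag induced by the Harder--Narasimhan filtration of $\E|_{f_x}$. An endomorphism orthogonal to all of these is nilpotent. So $\psi=0$ by $V(K_D)$.

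The claim has two consequences. First, by the Leray spectral sequence and \eqref{eqW} with $j=0$, the composition
\[
\kappa\colon H^1(\A(-D))\to H^0(\W_{-1})\to H^0(\W_0)
\]
is surjective. Second, if $\W_0$ has positive rank, it has a section that is not torsion. Indeed, $\W_j=0$ for $j\gg0$, so by \eqref{eqW} the quotient $\overline\W$ of $\W_0$ by its torsion has a finite filtration with factors $\C_j'\otimes N^j$, where $j\ge1$ and $\C'_j$ is a quotient of $\C_0$. As $H^1(\C'_j)=0$, we get $\chi(\overline\W)\ge n\rk\overline\W>0$. A nonzero section of $\overline\W$ lifts to $\W_0$.

Now consider the restriction morphisms $\rho_x\colon\M^\circ\to\Bun(f_x)$, whose source and target are smooth. By base change, the fibre of $\W_0$ at $x$ is $H^1(\A|_{f_x})$, and the differential of $\rho_x$ at $\E$ is $\kappa$ followed by evaluation at $x$.

Let $\mathcal Z$ be a component of $\M^\circ$. The splitting type of $\E|_{f_x}$ is constant on a dense open subset of $\mathcal Z\times D$. Since $\mathcal Z$ is reduced, the differential of $\rho_x$ at $\E$ vanishes for $(\E,x)$ in this subset. For general $\E\in\mathcal Z$, then, every section of $\W_0$ vanishes at the general point of $D$. By the above, $\W_0$ is a torsion sheaf, which means that $\E$ is balanced on a general fibre.

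Let $\M'\subset\M^\circ$ be the dense open substack where this holds. On $\M'$ every $\rho_x$ is smooth, since a torsion sheaf is generated by its sections. Suppose that a bundle $G=\bigoplus_i\Ol_{\Pu}(k_i)$ of degree $a\ge1$ has a summand of negative degree. Then
\[
h^1(\lEnd G)\ge\sum_{k_i>0}k_i\ge a+1\ge2\,,
\]
so such bundles form a closed substack of codimension at least two in $\Bun(\Pu)$. Consequently the pairs $(\E,x)$ with $H^1(\E|_{f_x}(-1))\ne0$ have codimension at least two in $\M'\times D$. Their projection to $\M'$ is nowhere dense, and its complement lies in $\U$. We conclude by Lemma \ref{locfree}.
\end{proof}

For trivial $\F$ the next lemma is due to Str\o mme \cite{St}.

\begin{lemma}\label{quot}
If $D=\Pu$ and $\F$ is balanced, every nonempty scheme $\Quot(a,\delta)$ is irreducible and rational.
\end{lemma}
\begin{proof}
In a sequence \eqref{eqquot} the summands of $\Ss$ have degree at most $d_1\le d_r+1$, so $\Ext^1(\Ss,\F)=0$. Hence $\Ext^1(\Ss,\Q)=0$, and $\Hom(\Ss,\Q)\to\Ext^1(\Ss,\Ss)$ is onto. The morphism $\Quot(a,\delta)\to\Bun(\Pu)$ given by $\Ss$ is therefore smooth, and the balanced subsheaves $\Ss\simeq\Ol(t)^{\oplus\alpha}\oplus\Ol(t-1)^{\oplus\beta}$ are dense. Such a subsheaf is determined by the $\alpha$-dimensional subspace $H=H^0(\Ss(-t))$ of $H^0(\F(-t))$, together with a $\beta$-dimensional subspace of $H^0(\F(1-t))/(H\otimes H^0(\Ol(1)))$. This identifies the balanced locus with an open subset of a Grassmann bundle over an open subset of a Grassmannian.
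\end{proof}

\begin{proof}[Proof of the Main Theorem, part \textup{(iv)}]
By Lemma \ref{locfree} we may pass freely between $\M(\xi,c)$ and $\M^\circ$. Suppose $s>0$, and let $e$ be the exceptional curve of the last blowup. Proposition \ref{higgs} for $M=\Ol_X(K+D+e)$ gives $H^2(\lEnd\E(-D-e))=0$ for every framed bundle $\E$. Thus the restriction morphism $\M^\circ\to\Bun(e)$ is smooth, and the bundles that are balanced on $e$ are dense. By Lemma \ref{blowup}(b) they form a Grassmann bundle over a stack of framed bundles on the contracted surface, with discriminant $\Delta-\langle b_s\rangle$. By induction we may assume $X=X_0$.

In case (R), the statements now follow from Propositions \ref{fibration} and \ref{dense} and Lemma \ref{quot}.

In the other cases we blow up a point of $\Pd$, lying off $D$ in case (L) and on $D$ in case (C). The strict transform of $D$ is a section of the ruling of $\Sigma_1$, with self-intersection $1$ or $3$ respectively. As $\F$ is balanced, it satisfies $V(K_D)$ for the new pair. Condition $V(N^{-1})$ is unchanged in the first case and holds in the second. Pullback identifies $\M^\circ$ with the open substack of framed bundles on $\Sigma_1$, with the corresponding Chern classes, that are trivial on the exceptional curve. So the statements follow from case (R).
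\end{proof}

\subsection{Trivial framings}

\begin{proof}[Proof of Corollary \ref{trivial}]
For trivial framings the spaces $\M(\xi,c)$ are fine and quasi-projective \cite[Corollary 3.3]{BM}. If $D$ is rational, then $p=0$ and $\F$ satisfies both $V(K_D)$ and $V(N^{-1})$. So (b), (c) and the final statements follow from the Main Theorem and Remark \ref{counter}.

Assume $g\ge1$. If $p>0$, Lemma \ref{points}(b) applies to $\E=\Ol_X^{\oplus r}$. If $p=0$, we are in case (R), and the product of a nonzero nilpotent matrix with a holomorphic $1$-form violates $V(K_D)$. In either case (b) fails for every $r\ge2$. It remains to exhibit a reducible moduli space.

\emph{The case $p>0$.} Take $r=2$, $\xi=0$ and $c=p+1$. The subsheaves $\E_W\subset\Ol_X^{\oplus2}$ of colength $c$ form an irreducible subset of $\M(0,c)$ of dimension $3c$. In Lemma \ref{points}(a) we have $\dim H=3p\ge c$, so at one of them the tangent space has dimension at most $4c-3p+(3p-c)=3c$. The closure of this subset is therefore an irreducible component, and it contains no framed bundle.

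Let $Z$ consist of $p+1$ general points of $X\setminus D$. No nonzero section of $\Ol_X(K+D)$ vanishes at $p$ of them. By the Cayley--Bacharach criterion \cite[Theorem 5.1.1]{HL2} there is a locally free extension of $\I_Z$ by $\Ol_X(-D)$. Its pushout along $\Ol_X(-D)\to\Ol_X$ is a locally free extension of $\I_Z$ by $\Ol_X$ that splits on $D$. So $\M(0,c)$ contains a framed bundle, and is reducible.

\emph{The case $p=0$.} Take $r=7$, $a=2$, $\delta=-4g$ and all $b_j=0$. Let $\Quot^\circ\subset\Quot(2,-4g)$ be the open set of subbundles. By Proposition \ref{fibration} and Lemma \ref{blowup}(b), an open subset of the corresponding space $\M(\xi,c)$ maps onto $\Quot^\circ$. It is thus enough to show that $\Quot^\circ$ is reducible.

Let $L_1$ and $L_2$ be line bundles on $D$ of degrees $2g$ and $4g$. Put $\Ss_1=L_1^{-1}\oplus L_1^{-1}$ and $\Ss_2=\Ol_D\oplus L_2^{-1}$. Their duals are globally generated, so both embed as subbundles in $\Ol_D^{\oplus7}$. Since $H^1(\Ss_1^*)=0$, at a subbundle isomorphic to $\Ss_1$ the scheme $\Quot^\circ$ is smooth of dimension
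\[
7\chi(\Ss_1^*)-\chi(\lEnd\Ss_1)=7(2g+2)-4(1-g)=18g+10\,.
\]
The subbundles isomorphic to $\Ss_2$ form a family of dimension
\[
7h^0(\Ss_2^*)-\dim\Aut\Ss_2=7(3g+2)-(3g+3)=18g+11\,.
\]
Hence $\Quot^\circ$ has components of different dimensions.
\end{proof}

\frenchspacing
\end{document}
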